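\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Failure of $L^2$ theory on pseudoconcave domains]{Failure of $L^2$ Theory for $\dbar$ on Pseudoconcave Domains in $\CP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $L^2$ existence for $\dbar$ fails on pseudoconcave domains with Lipschitz boundary in $\CP^n$. For every $n\ge 23$ we construct such a domain whose $L^2$ Dolbeault cohomology is infinite dimensional in a bidegree $(0,j)$ with $0<j<n-1$, where its $W^1$ cohomology is known to vanish. This settles the Lipschitz case of a problem of M.-C. Shaw. The examples are complements of Stein domains on which Sobolev estimates fail for $(p,q)$-forms, and the degree $q$ can be prescribed arbitrarily if $n$ is large.
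\end{abstract}
\maketitle

\noindent{\sc Mathematics Subject Classification} (2020): 32W05, 32C35, 32F10.

\smallskip
\noindent{\sc Keywords}: Cauchy--Riemann operator; pseudoconcave domain; complex projective space.

\section{Introduction}

For a domain $\Omega$ and $s\ge0$, let $H^{p,q}_{W^s}(\Omega)$ be the space of $\dbar$-closed forms in the Sobolev space $W^s_{p,q}(\Omega)$, modulo those equal to $\dbar u$ for some $u\in W^s_{p,q-1}(\Omega)$. For $s=0$ we write $H^{p,q}_{L^2}(\Omega)$. In Euclidean space these groups are governed by a theorem of Kohn \cite{Kohn}.

\begin{theorem}[\textbf{Kohn 1973}]
If $\Omega\Subset\C^n$ is pseudoconvex with smooth boundary, then $H^{p,q}_{W^s}(\Omega)=0$ for all $q\ge1$ and $s\ge0$.
\end{theorem}

By duality, the case $s=1$ also controls the $L^2$ theory on the outside of $\Omega$ (see \cite{LS,CLS}).

Now let $\Omega$ be a pseudoconvex domain in $\CP^n$ with $\overline\Omega\ne\CP^n$, and use the Fubini--Study metric. The complement $\Omega^+=\CP^n\setminus\overline\Omega$ is called \emph{pseudoconcave}. Two general results are available, through the work of Berndtsson--Charpentier \cite{BC}, Henkin--Iordan \cite{HI}, Cao--Shaw--Wang \cite{CSW}, Harrington \cite{Har} and Fu--Shaw \cite{FS}. We quote them from \cite[Theorems 2.9 and 3.4]{Shaw}.

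\begin{theorem}[\textbf{Pseudoconvex Domains}]\label{th:convex}
If $b\Omega$ is Lipschitz, there is $s(\Omega)>0$ such that $H^{p,q}_{W^s}(\Omega)=0$ for $q\ge1$ and $0\le s<s(\Omega)$.
\end{theorem}

\begin{theorem}[\textbf{Pseudoconcave Domains}]\label{th:concave}
If $b\Omega$ is Lipschitz, then $H^{p,j}_{W^s}(\Omega^+)=0$ for $1\le j<n-1$, $p\ne j$ and $s=1,2,3,\dots$
\end{theorem}

The case $s=0$ is missing from Theorem \ref{th:concave}. Shaw \cite[Problem 2]{Shaw} asks whether
\begin{equation}\label{eq:problem}
H^{p,j}_{L^2}(\Omega^+)=0\qquad\text{for }j<n-1,\ p\ne j,
\end{equation}
whenever $b\Omega$ is smooth, or only Lipschitz. For $j=0$ this is part of a Liouville conjecture of Cao and Shaw \cite{CS}. Our main result is that \eqref{eq:problem} is false for Lipschitz domains.

\begin{theorem}\label{th:main}
Let $q\ge2$ and $n\ge12q-1$. There is a pseudoconcave domain $\Omega^+\subset\CP^n$ with Lipschitz boundary such that, for each $0\le p\le n$, at least one of the following holds:
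\begin{enumerate}
\item $H^{p,n-q-1}_{L^2}(\Omega^+)$ is infinite dimensional;
\item $\dbar:L^2_{p,n-q-1}(\Omega^+)\to L^2_{p,n-q}(\Omega^+)$ does not have closed range.
\end{enumerate}
\end{theorem}

A range of finite codimension is closed, so in case (2) the group $H^{p,n-q}_{L^2}(\Omega^+)$ is infinite dimensional. Taking $q=2$ and $p=0$ gives the following.

\begin{corollary}\label{co:main}
For every $n\ge23$ there is a pseudoconcave domain $\Omega^+\subset\CP^n$ with Lipschitz boundary such that
$$\dim H^{0,n-3}_{L^2}(\Omega^+)+\dim H^{0,n-2}_{L^2}(\Omega^+)=\infty .$$
In particular, Theorem \ref{th:concave} does not extend to $s=0$.
\end{corollary}

We deduce Theorem \ref{th:main} from a result on the pseudoconvex side. It also shows that $s(\Omega)$ in Theorem \ref{th:convex} has no positive lower bound, even for forms of a fixed high degree.

\begin{theorem}\label{th:sobolev}
Let $q\ge1$, $n\ge12q-1$ and $0<s_0\le1$. There is a Stein domain $\Omega\subset\CP^n$ with Lipschitz boundary such that
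$$\dim H^{p,q}_{W^s}(\Omega)=\infty\qquad\text{for all }0\le p\le n,\ s_0\le s\le1 .$$
The boundary is smooth outside a complex submanifold of codimension $6q$.
\end{theorem}

It is essential to reach $q\ge2$. A failure of $W^1$ estimates for $(p,1)$-forms on $\Omega$ may be caused by non-closed range in degree $n-1$ on $\Omega^+$, and \eqref{eq:problem} says nothing about that degree. We do not settle \eqref{eq:problem} for smooth boundaries, and we do not determine which alternative occurs in Theorem \ref{th:main}.

Non-closed range was known for the projective Hartogs triangle, in bidegree $(2,1)$ \cite{Shaw}. That domain is not Lipschitz, and the degree is $n-1$. See \cite{Chen,Tak} for recent results on such nonsmooth pseudoconvex domains. In other complex manifolds, smooth domains with bad $\dbar$ theory were found by Barrett \cite{Bar1} and by Chakrabarti and Shaw \cite{ChS}. Sibony \cite{Sib} showed that positive $\partial\dbar$-closed currents in the boundary can obstruct regularity for $(0,1)$-forms.

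Our construction starts from the sphere bundle over a compact quotient of the ball in $\C^q$, which is foliated by complex manifolds of dimension $q$. It bounds a ball bundle of the type studied in \cite{DO,Ada,LeeSeo}. We embed it in projective space so that $\mathcal O(1)$ has positive real holonomy along the leaves. A tube around the resulting real cone is pseudoconvex near infinity. We close this tube up inside an affine quadric, and transfer it to $\CP^n$ by a branched covering of large degree. The holonomy then turns a Sobolev bound into very fast decay along the leaves, which is incompatible with Stokes' theorem. That holonomy obstructs Sobolev estimates is an idea from Barrett's work on the worm domain \cite{Bar2}. The tube is modeled on the crown domain of Akhiezer and Gindikin \cite{AG}, and the use of the quadric is a form of Jouanolou's trick.

Section \ref{sec:duality} reduces Theorem \ref{th:main} to Theorem \ref{th:sobolev}. The tube is constructed in Section \ref{sec:tube} and the domain in Section \ref{sec:domain}. Theorem \ref{th:sobolev} is proved in Section \ref{sec:proof}, and Section \ref{sec:open} lists the questions that remain.

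\section{$L^2$ theory on $\Omega^+$ and $W^1$ estimates on $\Omega$}\label{sec:duality}

If $\Omega$ is Lipschitz, then $W^s(\Omega)$ is the space of restrictions of elements of $W^s(\CP^n)$. We denote its norm by $\|\ \|_s$. There is a linear extension operator $E$ which is bounded on $W^s$ for $0\le s\le1$. The next lemma is a form of the duality used in \cite{LS,CLS,FS}.

\begin{lemma}\label{le:duality}
Let $\Omega\subset\CP^n$ be a Lipschitz domain and $1\le q\le n-1$. Suppose that $H^{n-p,n-q-1}_{L^2}(\Omega^+)$ is finite dimensional, and that
$$\dbar:L^2_{n-p,n-q-1}(\Omega^+)\to L^2_{n-p,n-q}(\Omega^+)$$
has closed range. Then $H^{p,q}_{W^1}(\Omega)$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $f\in W^1_{p,q}(\Omega)$ be $\dbar$-closed, and put $g=\dbar Ef$. This is a $\dbar$-closed $L^2$ form on $\CP^n$ which vanishes on $\Omega$. Consider the functional
$$\psi\mapsto\int_{\Omega^+}g\wedge\psi,\qquad\psi\in L^2_{n-p,n-q-1}(\Omega^+).$$
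Since $\Omega^+$ is Lipschitz, smooth forms on $\CP^n$ are dense in the domain of $\dbar$ for the graph norm (Friedrichs' lemma). Hence the functional vanishes on the range of $\dbar$. For $f$ in a subspace of finite codimension, it therefore vanishes on all $\dbar$-closed $\psi$.

For such $f$, the closed range hypothesis gives $|\int g\wedge\psi|\le C\|\dbar\psi\|$ on the domain of $\dbar$. The Riesz theorem provides $g_1\in L^2_{p,q}(\Omega^+)$, depending linearly on $f$, with
$$\int_{\Omega^+}g_1\wedge\dbar\psi=(-1)^{p+q+1}\int_{\Omega^+}g\wedge\psi .$$
Extend $g_1$ by zero. Then $\dbar g_1=g$ on $\CP^n$, so $Ef-g_1$ is a $\dbar$-closed $L^2$ extension of $f$. After imposing at most one more linear condition on $f$, its class in $H^{p,q}(\CP^n)$ is zero. By Hodge theory it then equals $\dbar u$ with $u\in W^1_{p,q-1}(\CP^n)$. Restricting $u$ to $\Omega$ proves the lemma.
\end{proof}

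Theorem \ref{th:main} follows from Lemma \ref{le:duality} and the case $s=1$ of Theorem \ref{th:sobolev}. Note that $\Omega^+$ is connected, because a Stein manifold of dimension at least two has only one end.

\section{A plurisubharmonic function near a foliated cone}\label{sec:tube}

From now on we fix $q\ge1$ and $n\ge12q-1$, and set
$$r=6q,\qquad m=n+1-r\ge r .$$

\subsection{The foliated cone}
Let $\B$ be the unit ball in $\C^q$, and write $a\cdot b=\sum a_jb_j$. Give $\C^{1+q}$ the Hermitian form
$$\langle(a_0,a),(b_0,b)\rangle=a_0\bar b_0-a\cdot\bar b,$$
and put $\mathbf z=(1,z)$ for $z\in\B$. Choose a torsion-free cocompact lattice $\Gamma\subset SU(1,q)$ \cite{Borel}. Then $Z=\Gamma\backslash\B$ is a projective manifold. Its cotangent bundle is ample, since its holomorphic bisectional curvature is negative.

Consider the pairs $(z,T)$, where $z\in\B$ and $T$ is an endomorphism of $\C^{1+q}$ of rank one with $T^2=0$ and $T\mathbf z\ne0$. The group $\Gamma$ acts by $(z,T)\mapsto(\gamma z,\gamma T\gamma^{-1})$. Let $\mathcal C$ be the quotient, and let $\X=\mathcal C/\C^*$, where $\C^*$ acts by scaling $T$. Thus $\dim\X=3q-1$.

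\begin{lemma}
There are an integer $\kappa\ge1$ and a holomorphic map $x:\mathcal C\to\C^r\setminus\{0\}$, homogeneous of degree $\kappa$ in $T$, which embeds $\X$ as a locally closed algebraic submanifold of $\CP^{r-1}$.
\end{lemma}

\begin{proof}
An endomorphism $T$ as above is equivalent to two independent data. One is the hyperplane $\ker T$, which is complementary to $\C\mathbf z$. The other is the nonzero element of $\operatorname{Hom}(\C\mathbf z,\C^{1+q}/\C\mathbf z)=T^{1,0}_z\B$ induced by $T$. So $\X$ is a bundle of affine spaces over the projective manifold $P(T^{1,0}Z)$ of tangent lines, and it is algebraic by GAGA.

Functions of degree one on $\mathcal C$ are the sections of the pullback of the ample bundle $\mathcal O(1)$ on $P(T^{1,0}Z)$. The pullback of an ample bundle by an affine morphism is ample, so some power $\kappa$ embeds $\X$ in a projective space. The secant variety of the closure of $\X$ has dimension at most $6q-1$. Generic linear projections therefore reduce the ambient dimension to $6q-1$.
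\end{proof}

We regard $\C^r$ as the span of the first $r$ coordinates in $\C^m$, and $\X$ as a submanifold of $\CP^{m-1}$. Let $G=(G_1,G_2,\dots)$ be finitely many homogeneous polynomials of a common degree $d_0\ge2$ which generate the ideal sheaf of $\overline\X$.

Call $(z,T)$ \emph{real} if $T=\langle\,\cdot\,,\mathbf a\rangle\mathbf a$ for a null vector $\mathbf a$. Let $\Sigma\subset\C^m$ be the image of the real pairs under $x$, and let $K\subset\X$ be the projectivization of $\Sigma$. Then $K$ is a bundle of spheres $S^{2q-1}$ over $Z$, so it is compact and connected. Fixing $T$ and varying $z$ gives the complex leaves of $\Sigma$.

Near the real pairs we can write
$$T=\tau\,\langle\,\cdot\,,(1,b)\rangle(1,a),\qquad a\cdot\bar b=1 .$$
Here $z,a,\bar b,\tau$ are holomorphic, and the real pairs are given by $a=b$, $\tau>0$. Define
\begin{equation}\label{eq:invariants}
\begin{gathered}
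\lambda=\frac{\langle T\mathbf z,\mathbf z\rangle}{\langle\mathbf z,\mathbf z\rangle}=\tau\,\frac{(1-z\cdot\bar b)(1-a\cdot\bar z)}{1-|z|^2},\\
\alpha=\frac{(|a|^2-1)(1-|z|^2)}{|1-a\cdot\bar z|^2},\qquad
\beta=\frac{(|b|^2-1)(1-|z|^2)}{|1-b\cdot\bar z|^2}.
\end{gathered}
\end{equation}
These functions are $SU(1,q)$-invariant. For instance, $\alpha=-\langle\mathbf a,\mathbf a\rangle\langle\mathbf z,\mathbf z\rangle/|\langle\mathbf a,\mathbf z\rangle|^2$, where $\mathbf a$ spans the image of $T$. At $z=0$ we have $\alpha+\beta=|a-b|^2$. Hence $\alpha+\beta\ge0$ near $K$ in $\X$, with equality exactly on $K$.

Let $U$ be a small neighborhood of $K$ in $\CP^{m-1}$. Extend $\alpha$ and $\beta$ to a neighborhood of $\overline U$ by a smooth retraction onto $\X$. Then
\begin{equation}\label{eq:K}
\alpha+\beta\ge0\ \text{ on }\overline U,\qquad K=\overline U\cap\{\alpha=\beta=0,\ G=0\}.
\end{equation}
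The function $\lambda^\kappa$ is a smooth section of $\mathcal O(1)$ over $\X$. Extend it to a smooth nowhere vanishing section over $\overline U$, that is, to a function $\nu(x)$ with $\nu(cx)=c\,\nu(x)$ for $c\in\C^*$. Then $|\nu(x)|\asymp|x|$ and
$$\Sigma=\{x:[x]\in K,\ \nu(x)>0\}.$$
Finally, put
$$A=\alpha\,|\nu|^{1/\kappa},\qquad B=\beta\,|\nu|^{1/\kappa}.$$

\subsection{The tube}

\begin{proposition}\label{prop:psh}
There is $\eps\in(0,1)$ with the following property. For every sufficiently large integer $k$ there is $R_0$ such that
$$\Phi(x)=e^A+e^B-2+(k\arg\nu)^2+|G(x)|^2-|x|^{-2\eps}$$
is plurisubharmonic on
$$V=\{x:\ [x]\in U,\ |x|>R_0,\ \max(|A|,|B|,|G|,k|\arg\nu|)<1\}.$$
\end{proposition}

\begin{proof}
By \eqref{eq:K}, $[x]$ is as close to $K$ as we wish when $x\in V$ and $R_0$ is large. By compactness it suffices to work over a small neighborhood of one point of $K$.

Extend $z,a,\bar b$ to this neighborhood by a local holomorphic retraction onto $\X$. Let $g=(g_1,g_2,\dots)$ be local holomorphic defining functions of $\X$ with independent differentials. Let $\mu(x)$ be a holomorphic extension of $\tau^\kappa$, homogeneous of degree one. Set
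$$\rho=|\mu|^{1/\kappa},\qquad\ell=d\mu/\mu,\qquad A_0=(|a|^2-1)\rho,\qquad B_0=(|b|^2-1)\rho .$$
On $\X$, formula \eqref{eq:invariants} gives $A=A_0|1-z\cdot\bar b|/|1-a\cdot\bar z|$, and similarly for $B$. Also $\lambda/\tau>0$ when $a=b$. Therefore
\begin{equation}\label{eq:compare}
\begin{gathered}
A=A_0(1+E_1)+\rho E_2,\qquad B=B_0(1+E_1)+\rho E_2,\\
\arg\nu=\arg\mu+E_1+E_2 .
\end{gathered}
\end{equation}
Here $E_1$ stands for any linear combination of the components of $a-b$ and their conjugates, with coefficients that are smooth functions of $[x]$. The symbol $E_2$ has the same meaning with $g$ in place of $a-b$.

Each $g_j$ is a linear combination of the $G_i/\mu^{d_0}$ with coefficients holomorphic in $[x]$. So $|g|\le C\rho^{-2}$ on $V$. For large $R_0$ it follows from \eqref{eq:compare} that
$$|A_0|\le2,\qquad|B_0|\le2,\qquad|a-b|^2=(A_0+B_0)/\rho\le4/\rho .$$

\smallskip
\emph{Step 1: comparison with a model.} Introduce the Hermitian forms
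$$\mathfrak h=\rho(|da|^2+|d\bar b|^2)+\rho^2(|\bar a\cdot da|^2+|b\cdot d\bar b|^2)+|\ell|^2+|dG|^2$$
and $\mathfrak g=|dz|^2+\mathfrak h$. Differentiating the expression for $g$ gives
$$|dg|^2\le C\rho^{-4}(\mathfrak g+|dg|^2),$$
hence $|dg|^2\le C\rho^{-4}\mathfrak g$. In particular $\mathfrak g$ is a metric, and it dominates a multiple of $\omega+|\ell|^2$, where $\omega=\partial\dbar\log|x|^2$.

Say that a function $F$ has \emph{order} $j$ if
$$|F|+|dF|_{\mathfrak g}+|\partial\dbar F|_{\mathfrak g}\le C\rho^{-j}\qquad\text{on }V.$$
Orders add under multiplication, and smooth functions of functions of order $0$ have order $0$. By the estimates above and the definition of $\mathfrak g$:
\begin{itemize}
\item $\rho$ has order $-1$;
\item $\arg\mu$ and all smooth functions of $[x]$ have order $0$;
\item $a-b$ has order $1/2$;
\item $|a|^2-1$ and $|b|^2-1$ have order $1$;
\item $g$ has order $2$.
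\end{itemize}
Thus $A_0$ and $B_0$ have order $0$. By \eqref{eq:compare}, the differences $A-A_0$, $B-B_0$ and $\arg\nu-\arg\mu$ have order $1/2$. If we put
$$\Phi_0=e^{A_0}+e^{B_0}-2+(k\arg\mu)^2+|G|^2,$$
then $\Phi+|x|^{-2\eps}-\Phi_0$ has order $1/2$. Consequently
\begin{equation}\label{eq:error}
\partial\dbar\Phi\ge\partial\dbar\Phi_0+\partial\dbar(-|x|^{-2\eps})-C_k\rho^{-1/2}\mathfrak g .
\end{equation}

\smallskip
\emph{Step 2: the model.} Put $\varphi=\rho\,\bar a\cdot da$ and $\ell'=\ell/(2\kappa)$. Then $\partial\rho=\rho\ell'$ and $\partial\dbar\rho=\rho|\ell'|^2$, so
\begin{align*}
e^{-A_0}\partial\dbar e^{A_0}&=|\varphi+A_0\ell'|^2+\rho|da|^2+2\re(\varphi\,\overline{\ell'})+A_0|\ell'|^2\\
&\ge\rho|da|^2+\tfrac12|\varphi|^2-5|\ell|^2 .
\end{align*}
The same computation applies to $B_0$. Moreover $\partial\dbar(k\arg\mu)^2=\frac12k^2|\ell|^2$ and $\partial\dbar|G|^2=|dG|^2$. For large $k$ we obtain $\partial\dbar\Phi_0\ge c_1\mathfrak h$ with $c_1>0$.

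\smallskip
\emph{Step 3: the direction of the leaves.} Here we use the last term of $\Phi$, as in \cite{DF}. Since $|x|/|\mu|$ is a smooth function of $[x]$, we have $|\partial\log|x|^2|^2\le2|\ell|^2+C\omega$. For small $\eps$, independent of $k$,
\begin{align*}
\partial\dbar(-|x|^{-2\eps})&=\eps|x|^{-2\eps}\big(\omega-\eps|\partial\log|x|^2|^2\big)\\
&\ge\eps|x|^{-2\eps}\big(c_2|dz|^2-2\eps|\ell|^2\big)
\end{align*}
with $c_2>0$. Take also $\eps<1/(4\kappa)$. Then $|x|^{-2\eps}\asymp\rho^{-2\kappa\eps}$ tends to zero more slowly than $\rho^{-1/2}$. The right side of \eqref{eq:error} is therefore positive when $R_0$ is large.
\end{proof}

\section{Construction of the domain}\label{sec:domain}

Let $k>\max(d_0,r)$ be a large integer, to be fixed in Section \ref{sec:proof}. Write points of $\C^{n+1}$ as $\xi=(x,\zeta)\in\C^m\times\C^r$, and let $\pi(\xi)=[\xi]\in\CP^n$.

Choose homogeneous polynomials $P_1(x),\dots,P_r(x)$ of degree $k-1$ whose zero sets in $\CP^{m-1}$ form a simple normal crossing divisor. Define
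$$v_j=\zeta_j^{k-1}+P_j(x),\qquad\Pi(x,\zeta)=(x,v),\qquad Q=\sum_{j=1}^rx_jv_j .$$
The map $\Pi:\C^{n+1}\to\C^{n+1}$ is the quotient by the group of order $(k-1)^r$ which multiplies the $\zeta_j$ by roots of unity. As a polynomial in $\xi$, $Q$ is homogeneous of degree $k$.

Let $S=\{v=0\}\subset\CP^n$. On $S$ we have $x\ne0$, and $dv_1,\dots,dv_r$ are independent. Indeed, $dv_j$ involves $d\zeta_j$ if $\zeta_j\neq0$, while $P_j=0$ and $dv_j=dP_j$ if $\zeta_j=0$. So $S$ is a complex submanifold of codimension $r$.

In the $(x,v)$-space consider the quadric $\mathcal Q=\{Q=1\}$. For a large constant $R$, define
$$\Psi=\Phi(x)+R^2|v|^2\qquad\text{on }\mathcal Q\cap\{[x]\in U,\ |\arg\nu|<\pi/k\}.$$
We have $e^A+e^B-2\ge A+B\ge0$, and $|x||v|\ge1$ on $\mathcal Q$. Hence
$$\Psi\ge R^2|x|^{-2}-|x|^{-2\eps}.$$
For large $R$, the inequality $\Psi\le1/2$ therefore forces $|x|>R$ and $|x|^{-2\eps}\le1/10$. Each of the nonnegative quantities $e^A+e^B-2$, $(k\arg\nu)^2$, $|G|^2$, $R^2|v|^2$ is then at most $3/5$. Thus on $\{\Psi\le1/2\}$,
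\begin{equation}\label{eq:bounds}
|x|>R,\quad|v|<1/R,\quad|A|,|B|,|G|<1,\quad k|\arg\nu|<\pi/4 .
\end{equation}
By \eqref{eq:K}, on this set $[x]$ tends to $K$ as $|x|\to\infty$. So for large $R$ the set $\{\Psi\le1/2\}$ is closed in $\mathcal Q$. By Proposition \ref{prop:psh}, $\Psi$ is plurisubharmonic near it.

Choose a regular value $c\in(1/4,1/2)$ of $\Psi\circ\Pi$ on the smooth hypersurface $\Pi^{-1}(\mathcal Q)$, and put
$$\Omega_c=\pi\big(\Pi^{-1}\{\Psi<c\}\big)\subset\CP^n .$$

\begin{proposition}\label{prop:domain}
The open set $\Omega_c$ is Stein. Its boundary is Lipschitz, and smooth outside $S$.
\end{proposition}

\begin{proof}
The map $\pi$ from $\Pi^{-1}(\mathcal Q)$ to $\CP^n\setminus\{Q=0\}$ is a cyclic covering of degree $k$. It is injective on the set where $|\arg\nu|<\pi/k$. Hence, inside $\CP^n\setminus\{Q=0\}$, the boundary of $\Omega_c$ is a regular level set of a plurisubharmonic function. Since $\CP^n\setminus\{Q=0\}$ is Stein, so is $\Omega_c$.

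Let $\xi_0$ be a boundary point with $Q(\xi_0)=0$. It is a limit of points $[\xi]$ with $\Psi(\Pi\xi)<c$ and $|\xi|\to\infty$. For these points $|v|<1$, so $|\xi|\asymp|x|$. It follows that $\xi_0\in S$ and that $\xi_0$ lies over $K$. It remains to prove the Lipschitz property at $\xi_0$.

Near $\xi_0$ the functions
$$w=Q/\nu^k,\qquad\tilde G=G/\nu^{d_0},\qquad\tilde v=v/\nu^{k-1},\qquad\tilde x=x/\nu$$
are smooth on $\CP^n$. If $Q=1$, then $\nu^k=1/w$. Writing $\vartheta=\arg w$, we can therefore express $\Psi$ as
\begin{align*}
\Psi={}&\exp(\alpha|w|^{-1/(\kappa k)})+\exp(\beta|w|^{-1/(\kappa k)})-2+\vartheta^2\\
&+|\tilde G|^2|w|^{-2d_0/k}+R^2|\tilde v|^2|w|^{-2(k-1)/k}-|\tilde x|^{-2\eps}|w|^{2\eps/k}.
\end{align*}
On $\Omega_c$ we have $|\vartheta|<\pi/4$.

At $\xi_0$, the differential $dw=\nu^{-k}\sum x_j\,dv_j$ is a nonzero complex linear form. In a coordinate ball about $\xi_0$, choose a real vector $\mathbf e$ with $dw_{\xi_0}(\mathbf e)=1$. We compute $\partial_{\mathbf e'}\Psi$ for constant vectors $\mathbf e'$ close to $\mathbf e$, at points of $b\Omega_c$ close to $\xi_0$ with $w\ne0$.

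By \eqref{eq:bounds}, the terms in which $\alpha,\beta,\tilde G,\tilde v$ or $\tilde x$ is differentiated are $O(|w|^{-(k-1)/k})$. The partial derivatives of $\Psi$ in $\log|w|$ and $\vartheta$ are bounded, and $\partial_{\mathbf e'}w$ is close to $1$. So, up to an arbitrarily small error,
$$|w|\,\partial_{\mathbf e'}\Psi=\cos\vartheta\,\frac{\partial\Psi}{\partial\log|w|}-2\vartheta\sin\vartheta .$$
Since $Ae^A\ge e^A-1$, we have
\begin{align*}
-\frac{\partial\Psi}{\partial\log|w|}&\ge\frac{Ae^A+Be^B}{\kappa k}+\frac{2d_0}k|G|^2+\frac{2(k-1)}kR^2|v|^2\\
&\ge\frac{e^A+e^B-2+|G|^2+R^2|v|^2}{\kappa k}.
\end{align*}
Also $\cos\vartheta\ge1/2$ and $2\vartheta\sin\vartheta\ge\vartheta^2$. As $\Psi=c$, the right side of the formula for $|w|\,\partial_{\mathbf e'}\Psi$ is at most $-c/(2\kappa k)$. Hence $\partial_{\mathbf e'}\Psi<0$.

Now follow a segment in the direction $\mathbf e'$ which starts in $\Omega_c$ and stays near $\xi_0$. Along it $\re w$ is positive and increasing, so it does not meet $\{w=0\}$. It cannot cross the rest of the boundary either, because $\partial_{\mathbf e'}\Psi<0$ there. Thus, near $\xi_0$, the set $\Omega_c$ is stable under translation by an open cone of vectors. It is therefore the region above a Lipschitz graph.
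\end{proof}

The set
$$D_0=\{(x,v)\in\mathcal Q:\ x\in\Sigma,\ |v|\le1/(2R)\}$$
is connected, since it has convex fibers over $\Sigma\cap\{|x|\ge2R\}$ and admits the section $v=\bar x/|x|^2$. On it $\Psi\le1/4$. Let $D$ be the component of $\{\Psi<c\}$ containing $D_0$, and put
$$\Omega'=\pi(\Pi^{-1}D),\qquad\hat D=\{(ux,u^{k-1}v):(x,v)\in D,\ u\in\C^*\}.$$
Then $\Pi^{-1}(\hat D)=\pi^{-1}(\Omega')$.

The set $\Omega'$ is a union of components of $\Omega_c$. By Proposition \ref{prop:domain}, these are finitely many Lipschitz Stein domains with disjoint closures. The covering group of $\Pi$ permutes them transitively. We let $\Omega$ be any one of them. To prove Theorem \ref{th:sobolev}, it suffices to show that $H^{p,q}_{W^s}(\Omega')$ is infinite dimensional.

\section{Failure of Sobolev estimates}\label{sec:proof}

We shall construct $\dbar$-closed forms $f_\Lambda$ and linear functionals $\mathcal L_t$, for large parameters $\Lambda$ and $t$. The functionals detect these forms but are very small on exact forms.

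Throughout this section, $C$ denotes constants which may depend on $k$ and on the domain, but not on $t$ or $\Lambda$. The exponents $N,N_0,N_1,N_2$ and $\theta$ do \emph{not} depend on $k$, $R$ or $s$. The value of $N$ may change from line to line.

We use the function
$$\varrho([\xi])=|v|/|\xi|^{k-1},$$
which is comparable to the distance to $S$. Since $S$ has real codimension $2r\ge3$,
\begin{equation}\label{eq:hardy}
\operatorname{vol}\{\varrho\le\sigma\}\le C\sigma^{2r},\qquad\int_{\Omega'}\varrho^{-2s}|u|^2\le C\|u\|_s^2\quad(0\le s\le1).
\end{equation}
The second estimate is Hardy's inequality on $\CP^n$ when $s=1$, and it follows by interpolation when $0\le s<1$.

\subsection{The forms $f_\Lambda$}
Fix $\rho_0\in(0,1/4)$ such that $\{|z|<2\rho_0\}$ injects into $Z$. The open subset
$$\X_0=\{|z|<2\rho_0,\ |a|^2+|b|^2<3\}$$
of $\X$ is Stein, and it contains all points of $K$ over $\{|z|<2\rho_0\}$. By Siu's theorem that a Stein submanifold has a basis of Stein neighborhoods \cite{Siu}, there is a Stein open set $U_0\subset\CP^{m-1}$ with $U_0\cap\overline\X=\X_0$. By Cartan's Theorem B, the functions $z_1,\dots,z_q$ extend holomorphically to $U_0$. Likewise $\tau^\kappa$ extends to a holomorphic section $\mu(x)$ of $\mathcal O(1)$. After shrinking $U_0$, we may assume that $\mu$ has no zeros.

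Write $dz=dz_1\wedge\dots\wedge dz_q$. Let $\chi$ be a smooth radial function supported in $\{|z|\le\rho_0\}$ with $\int\chi\,dz\wedge d\bar z=1$. Choose an open set $U_1\Subset U_0$ containing the compact set $K\cap U_0\cap\{|z|\le\rho_0\}$. Define $\Xi=\chi(z)\,d\bar z$ on $U_1$ and $\Xi=0$ elsewhere. The compact set $bU_1\cap\{|z|\le\rho_0\}$ misses $K$, so $\Xi$ is smooth and $\dbar$-closed near $K$. Note also that $\nu/\mu>0$ on $K\cap U_0$.

We take $R$ so large that $\Xi$ is smooth near the projection of $\overline{\Omega'}$, and that $k|\arg(\nu/\mu)|\le\pi/12$ on the part of this projection lying in $\supp\Xi$. On the part of $\Omega'$ over $\supp\Xi$, the holomorphic function $y=Q/\mu^k$ then satisfies, by \eqref{eq:bounds},
\begin{equation}\label{eq:y}
|\arg y|\le\pi/3,\qquad\varrho\le C|y|^{1-1/k}.
\end{equation}

Fix $0\le p\le n$, and number the coordinates $\xi_1,\dots,\xi_{n+1}$ so that $\xi_1=x_1$. Let $\eta$ be the contraction of $d\xi_1\wedge\dots\wedge d\xi_{p+1}$ with the Euler vector field. Let
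$$\eta'=\pm\,d\xi_1\wedge d\xi_{p+2}\wedge\dots\wedge d\xi_{n+1},$$
with the sign chosen so that $\eta'\wedge\eta=x_1\,d\xi_1\wedge\dots\wedge d\xi_{n+1}$. Let $J=\prod_j(k-1)\zeta_j^{k-2}$ be the Jacobian of $\Pi$, and put $h(y)=y^2e^{-y}$. For $\Lambda\ge1$ define
$$f_\Lambda=\frac J{\mu^{r(k-2)}}\;y^{-r}\,h(\Lambda y)\;\frac\eta{\mu^{p+1}}\wedge\Xi .$$
This is a smooth $\dbar$-closed $(p,q)$-form on $\Omega'$. Writing $dx\wedge dv$ for the standard $(n+1,0)$-form on the $(x,v)$-space, we have
\begin{equation}\label{eq:F}
\begin{gathered}
\eta'\wedge\pi^*f_\Lambda=\Pi^*(dx\wedge dv\wedge F_\Lambda),\\
F_\Lambda=x_1\,\mu^{2r-p-1}\,Q^{-r}\,h(\Lambda Q/\mu^k)\,\Xi\quad\text{on }\hat D .
\end{gathered}
\end{equation}

\begin{lemma}\label{le:norm}
For $0\le s\le1$ we have $\|f_\Lambda\|_s\le C\Lambda^{s+r/k}$.
\end{lemma}

\begin{proof}
The function $y$ has bounded gradient. The factors of $f_\Lambda$ other than $y^{-r}h(\Lambda y)$ are bounded together with their gradients. By \eqref{eq:y}, for $j=0,1$,
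$$|\nabla^jf_\Lambda|\le C|y|^{-r-j}|\Lambda y|^2e^{-\Lambda|y|/4}.$$
By \eqref{eq:hardy} and \eqref{eq:y}, the part of the support where $|y|\le\sigma$ has volume at most $C\sigma^{2r-2r/k}$. Summing over dyadic $\sigma$ and using $k>r$, we get
$$\|\nabla^jf_\Lambda\|_0^2\le C\sum_\sigma\sigma^{-2j-2r/k}(\Lambda\sigma)^4e^{-\Lambda\sigma/4}\le C\Lambda^{2j+2r/k}.$$
The lemma follows from $\|f\|_s\le C\|f\|_0^{1-s}\|f\|_1^s$.
\end{proof}

\subsection{Integration along a leaf}
Let $T_0=\langle\,\cdot\,,\mathbf a_0\rangle\mathbf a_0$, where $\mathbf a_0=(1,1,0,\dots,0)$. For $z\in\B$ put
$$\delta(z)=1-|z|^2,\qquad\lambda_0(z)=\lambda(z,T_0)=\frac{|1-z_1|^2}{\delta(z)},\qquad X(z)=x(z,T_0).$$
The map $X$ is holomorphic, with values in $\Sigma\subset\C^r$. Moreover
$$|X|\asymp\lambda_0^\kappa,\qquad\delta/4\le\lambda_0\le4/\delta .$$
We may suppose that $x_1,\dots,x_r$ were numbered so that $X_1(0)\ne0$.

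A theorem of H\"ormander \cite{Hor} states that finitely many holomorphic functions on $\B$ of polynomial growth in $1/\delta$ generate the ring of all such functions, provided the sum of their moduli is bounded below by a multiple of a power of $\delta$. Hence there are a holomorphic map $Y:\B\to\C^r$ and $N_2\ge\kappa$ with
$$X\cdot Y=1,\qquad|Y|\le C\delta^{-N_2}.$$
Put $\theta=1/(4N_2)$ and
$$\iota_t(z)=\big(tX(z),\,t^{-1}Y(z)\big)\in\mathcal Q,\qquad\B_t=\{\delta\ge t^{-\theta}\}.$$
For large $t$ and $z\in\B_t$,
\begin{equation}\label{eq:leaf}
t^{1/2}\le|tX|\le t^{3/2},\qquad|t^{-1}Y|\le t^{-1/2},\qquad|d\iota_t|\le t^N .
\end{equation}
In particular $\iota_t(\B_t)\subset D_0$.

There is $N_0$ such that, for large $t$, the ball of radius $t^{-N_0}$ about any point $\iota_t(z)$, $z\in\B_t$, lies in $\hat D$. Indeed, on this ball $|Q-1|\le Ct^{2-N_0}$. So the point $(Q^{-1/k}x,Q^{-(k-1)/k}v)\in\mathcal Q$ is within $Ct^{4-N_0}$ of $\iota_t(z)$. The gradient of $\Phi+R^2|v|^2$ at such points is $O(t^{2d_0})$, so $\Psi<c$ there if $N_0$ is large.

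Choose a smooth function $\chi_0$ with $\chi_0=0$ on $(-\infty,1]$ and $\chi_0=1$ on $[2,\infty)$. Put $\chi_t=\chi_0(t^\theta\delta)$. For a continuous $(0,q)$-form $F$ on $\hat D$, define
$$L_t(F)=\int_\B\chi_t\,\phi\wedge\iota_t^*F,\qquad\phi=(1-z_1)^{2\kappa k}\,dz .$$
Let $\psi_t$ be a standard mollifier on $\C^{n+1}$ of radius $t^{-N_1}$, where $N_1>N_0$ is chosen below. There is a smooth $(0,n+1-q)$-form $\Theta_t$ with compact support in $\hat D$ such that
$$L_t(F*\psi_t)=\int dx\wedge dv\wedge F\wedge\Theta_t\qquad\text{for all }F .$$
For a $(p,q)$-form $f$ on $\Omega'$, we set
$$\mathcal L_t(f)=(k-1)^{-r}\int_{\C^{n+1}}\eta'\wedge\pi^*f\wedge\Pi^*\Theta_t .$$
By \eqref{eq:F}, $\mathcal L_t(f_\Lambda)=L_t(F_\Lambda*\psi_t)$.

The functions $h(y)$ and $yh'(y)$ are bounded in the sector $|\arg y|\le\pi/3$. Hence $|\nabla F_\Lambda|\le Ct^N$ on the balls of radius $t^{-N_0}$ considered above, uniformly in $\Lambda$. Together with \eqref{eq:leaf}, this gives
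$$|\mathcal L_t(f_\Lambda)-L_t(F_\Lambda)|\le Ct^{N-N_1},$$
with $N$ independent of $N_1$. We fix $N_1$ so large that
\begin{equation}\label{eq:mollify}
\mathcal L_t(f_\Lambda)=L_t(F_\Lambda)+o(t^{-n})\qquad\text{as }t\to\infty .
\end{equation}

\begin{lemma}\label{le:series}
Let $k$ be sufficiently large. Then for every $\sigma>0$ the limit
$$\mathcal P(\sigma)=\lim_{t\to\infty}t^{p-2r}\mathcal L_t(f_{\sigma t^k})$$
exists. Moreover $\mathcal P(1)\ne0$, and $\mathcal P(\sigma)/\sigma\to0$ both as $\sigma\to0$ and as $\sigma\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:mollify} it suffices to consider $L_t(F_{\sigma t^k})$. The form $\iota_t^*\Xi$ is supported on the disjoint sets $\gamma\{|z|\le\rho_0\}$, $\gamma\in\Gamma$. Put
$$z^\gamma=\gamma(0),\qquad\lambda_\gamma=\lambda_0(z^\gamma),\qquad y_\gamma=\lambda_\gamma^{-\kappa k}.$$
On $\gamma\{|z|\le\rho_0\}$ we have $X(z)=x(\gamma^{-1}z,\gamma^{-1}T_0\gamma)$. The coordinate $\tau$ of this pair is $\lambda(0,\gamma^{-1}T_0\gamma)=\lambda_\gamma$. So on this piece of the leaf, $Q=1$ and $\mu=t\lambda_\gamma^\kappa$. Hence
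$$t^{p-2r}L_t(F_{\sigma t^k})=\sum_{\gamma\in\Gamma}\lambda_\gamma^{\kappa(2r-p-1)}\,h(\sigma y_\gamma)\int\chi\;\gamma^*(\chi_tX_1\phi)\wedge d\bar z .$$
For each fixed $\gamma$, the cutoff $\chi_t$ can be dropped when $t$ is large. By the mean value property, the term indexed by $\gamma$ is then $c_\gamma h(\sigma y_\gamma)$, where
$$c_\gamma=\lambda_\gamma^{\kappa(2r-p-1)}\,X_1(z^\gamma)\,(1-z_1^\gamma)^{2\kappa k}\det\gamma'(0).$$
We have $|1-z^\gamma_1|^{2\kappa k}y_\gamma=\delta(z^\gamma)^{\kappa k}$ and $|\det\gamma'(0)|\le1$. Therefore
\begin{equation}\label{eq:cgamma}
|c_\gamma|\,y_\gamma\le C_0\,\delta(z^\gamma)^{\kappa k-N},
\end{equation}
with $C_0$ independent of $k$.

On $\gamma\{|z|\le\rho_0\}$, the functions $\delta$ and $\lambda_0$ are comparable to their values at $z^\gamma$, uniformly in $\gamma$. Also $0\le h(y)\le y$ for $y\ge0$. So for all $t$, the term indexed by $\gamma$ is at most $C\sigma\,\delta(z^\gamma)^{\kappa k-N}$. The series $\sum\delta(z^\gamma)^{q+1}$ converges, since its terms are comparable to the Euclidean volumes of the disjoint sets $\gamma\{|z|\le\rho_0\}$. Dominated convergence gives the Poincar\'e series
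$$\mathcal P(\sigma)=\sum_\gamma c_\gamma h(\sigma y_\gamma)=\sigma\sum_\gamma c_\gamma y_\gamma\,(\sigma y_\gamma)e^{-\sigma y_\gamma}.$$
Applying dominated convergence again, we see that $\mathcal P(\sigma)/\sigma\to0$ as $\sigma\to0$ and as $\sigma\to\infty$.

The identity contributes $X_1(0)/e$ to $\mathcal P(1)$. Since $\sup_{\gamma\ne1}\delta(z^\gamma)<1$, it follows from \eqref{eq:cgamma} that the sum of the other terms tends to zero as $k\to\infty$. Thus $\mathcal P(1)\ne0$ for large $k$.
\end{proof}

\begin{lemma}\label{le:exact}
Let $0\le s\le1$ and $u\in W^s_{p,q-1}(\Omega')$. Then for large $t$,
$$|\mathcal L_t(\dbar u)|\le C\,t^{N-s(k-1)(1+\kappa\theta)}\,\|u\|_s .$$
\end{lemma}

\begin{proof}
By Stokes' theorem,
$$\mathcal L_t(\dbar u)=\pm(k-1)^{-r}\int\eta'\wedge\pi^*u\wedge\Pi^*\dbar\Theta_t .$$
Since $\phi$ is holomorphic, every smooth $(0,q-1)$-form $H$ satisfies
$$\int dx\wedge dv\wedge H\wedge\dbar\Theta_t=\pm\int_\B\dbar\chi_t\wedge\phi\wedge\iota_t^*(H*\psi_t).$$
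Hence $|\dbar\Theta_t(x,v)|$ is at most $Ct^N\sup|1-z_1|^{2\kappa k}$. The supremum is taken over those $z$ for which $t^{-\theta}\le\delta(z)\le2t^{-\theta}$ and $\iota_t(z)$ is within $t^{-N_1}$ of $(x,v)$. For such $z$ we have $|x|\asymp t\lambda_0(z)^\kappa$, so
$$|1-z_1|^{2\kappa}=(\lambda_0\delta)^\kappa\le C|x|\,t^{-1-\kappa\theta}.$$
As $|1-z_1|\le2$ and $s(k-1)\le k$, it follows that
\begin{equation}\label{eq:decay}
|\dbar\Theta_t(x,v)|\le C\,t^{N-s(k-1)(1+\kappa\theta)}\,|x|^{s(k-1)}.
\end{equation}

Let $E_t=\Pi^{-1}(\supp\dbar\Theta_t)$. By \eqref{eq:leaf}, on $E_t$ we have $|v|\le1$ and $1\le|\xi|\le t^2$. Thus on $E_t$,
$$\varrho\le|\xi|^{-(k-1)},\qquad|x|^{s(k-1)}\le\varrho^{-s},\qquad|\pi^*u|\le C|u|\circ\pi .$$
Each $\Pi^*d\bar v_j$ has norm $O(|\xi|^{k-2})$, and a wedge product contains at most $r$ of these factors. So \eqref{eq:decay} gives
$$|\mathcal L_t(\dbar u)|\le C\,t^{N-s(k-1)(1+\kappa\theta)}\int_{E_t}(\varrho^{-s}|u|)\circ\pi\;|\xi|^{r(k-2)}\,dV(\xi).$$
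We apply the Cauchy--Schwarz inequality and use polar coordinates $\rho=|\xi|$. By \eqref{eq:hardy},
$$\int_{E_t}(\varrho^{-2s}|u|^2)\circ\pi\,dV\le Ct^{4n+4}\|u\|_s^2$$
and
$$\int_{E_t}|\xi|^{2r(k-2)}dV\le C\int_1^{t^2}\rho^{2r(k-2)}\,\rho^{-2r(k-1)}\,\rho^{2n+1}\,d\rho\le Ct^{4n+4}.$$
Both exponents are independent of $k$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:sobolev}}
Fix $k$ so large that all the preceding statements hold for every $0\le p\le n$, and that
\begin{equation}\label{eq:k}
s_0(k-1)\kappa\theta>N+r+n+1,
\end{equation}
where $N$ is the exponent in Lemma \ref{le:exact}. Then choose $R$ and $c$ as above.

Let $s_0\le s\le1$, and suppose that $H^{p,q}_{W^s}(\Omega')$ has finite dimension $l$. Then $\dbar$ has closed range. By the open mapping theorem, every exact form $f$ equals $\dbar u$ for some $u$ with $\|u\|_s\le C\|f\|_s$.

For each large $t$, some nontrivial combination of the $l+1$ forms $f_{2^jt^k}$, $0\le j\le l$, is exact. By Lemma \ref{le:norm}, we can write
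$$\sum_{j=0}^lb_j(t)\,f_{2^jt^k}=\dbar u_t,\qquad\max_j|b_j(t)|=1,\qquad\|u_t\|_s\le Ct^{sk+r}.$$
Let $t\to\infty$ along a sequence for which each $b_j(t)$ converges. The limits $b_j$ are not all zero.

Fix $i\in\mathbb Z$ and put $t'=2^{-i/k}t$. By Lemma \ref{le:exact} and \eqref{eq:k},
$$|\mathcal L_{t'}(\dbar u_t)|\le Ct^{N+r+s-s(k-1)\kappa\theta}=o(t^{-n}).$$
Multiply by $t'^{\,p-2r}$ and pass to the limit. Since $2^jt^k=2^{i+j}t'^{\,k}$, Lemma \ref{le:series} gives
$$\sum_{j=0}^lb_j\,\mathcal P(2^{i+j})=0\qquad\text{for all }i\in\mathbb Z .$$
So the sequence $a_i=2^{-i}\mathcal P(2^i)$ is annihilated by a nonzero polynomial in the shift operator $(a_i)\mapsto(a_{i+1})$. By Lemma \ref{le:series}, it tends to zero as $i\to\pm\infty$. Each linear factor of the polynomial is injective on such sequences, because a nonzero geometric progression cannot tend to zero at both ends. Hence $a_i=0$ for all $i$. This contradicts $a_0=\mathcal P(1)\ne0$.

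Thus $H^{p,q}_{W^s}(\Omega')$ is infinite dimensional, and so is $H^{p,q}_{W^s}(\Omega)$. Together with Proposition \ref{prop:domain}, this proves Theorem \ref{th:sobolev}. By Lemma \ref{le:duality}, Theorem \ref{th:main} and Corollary \ref{co:main} are proved as well. \qed

\section{Open problems}\label{sec:open}

\begin{problem}[\textbf{Smooth Boundaries}]
Does \eqref{eq:problem} hold when $b\Omega$ is smooth?
\end{problem}

Our domains are not $C^1$ along $S$, since they lie in the wedge $|\arg w|<\pi/4$. The term $(k\arg\nu)^2$ which creates this wedge is also what makes $\Phi$ plurisubharmonic.

\begin{problem}[\textbf{The Two Alternatives}]
Which alternative of Theorem \ref{th:main} holds for the domains constructed here?
\end{problem}

To obtain non-closed range, it would suffice to show that the forms $f_\Lambda$ lie in the closure of the range of $\dbar$ in $W^1_{p,q}(\Omega')$.

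\begin{problem}[\textbf{Low Degrees}]
For which pairs $(n,j)$ does \eqref{eq:problem} hold on all Lipschitz pseudoconcave domains? In particular, does it hold for $j=1$ when $n$ is large?
\end{problem}

By Theorem \ref{th:main}, it fails in one of the two degrees $n-q-1$ and $n-q$ whenever $2\le q\le(n+1)/12$. We have not tried to optimize the constant $12$.

\end{document}
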